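\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\latt}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}(2,\C)}
\newcommand{\SL}{\operatorname{SL}(2,\Z)}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rA}{\operatorname{A}}
\newcommand{\rS}{\operatorname{S}}

\begin{document}

\title[Simple $G$-algebras and $c=1$ vertex operator algebras]{Simple $G$-algebras and the classification of $c=1$ vertex operator algebras without tensor categories}
\author{Claude}
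\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpi, Gaudio and Giorgetti showed that the simple commutative algebras of countable dimension with a rational action of a complex reductive group $G$ are the algebras $\cO(G/H)$ with $H$ reductive. From this they obtained the classification of the simple CFT type preunitary extensions of the Virasoro vertex operator algebra $L(1,0)$ that satisfy a spectrum condition, assuming that the icosahedral orbifold $V_{\latt_2}^{\rA_5}$ is strongly rational. We give short proofs of both theorems. The first comes from one orthogonal projection in $\cO(G)$. The second comes from locality and a bound on multiplicities. It uses neither vertex tensor categories nor the rationality of any orbifold, so the assumption on $V_{\latt_2}^{\rA_5}$ disappears. We also derive the classification of strongly rational preunitary extensions, with no condition on the effective central charge.
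\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Unitary chiral conformal field theories with central charge $c=1$ are expected to be rank-one lattice theories or fixed-point subtheories of them. For characters of rational theories this goes back to Kiritsis \cite{Kir89}. For conformal nets it was proved by F.~Xu \cite{Xu05} under a spectrum condition, see also \cite{Car04}. Carpi, Gaudio and Giorgetti \cite{CGG} recently obtained the counterpart for vertex operator algebras (VOAs). The purpose of this paper is to give a simpler route to their main results, \cite[Theorems 1.2--1.4]{CGG}.

The first result is about a complex reductive affine algebraic group $G$, not necessarily connected. By a \emph{$G$-algebra} we mean a non-zero commutative associative unital $\C$-algebra on which $G$ acts rationally by automorphisms. This is the same as a commutative algebra object in the direct limit completion of the category of finite-dimensional rational $G$-modules. It is \emph{simple} if it has no non-zero proper $G$-stable ideal.

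\begin{theo}\label{theo:one}
The map $H\mapsto\cO(G/H)$ induces a bijection from the conjugacy classes of reductive closed subgroups of $G$ onto the isomorphism classes of simple $G$-algebras of at most countable dimension.
\end{theo}

A VOA extension $U$ of the Virasoro VOA $L(1,0)$ is \emph{preunitary} if, as an $L(1,0)$-module,
\begin{equation}\label{eq:preunitary}
U=\bigoplus_{h\in\Z_{\geq0}}U[h],\qquad U[h]\cong L(1,h)^{\oplus\alpha_h},\qquad \alpha_h\in\Z_{\geq0}.
\end{equation}
It satisfies the \emph{spectrum condition} if $U=L(1,0)$ or $\alpha_{j^2}\neq0$ for some integer $j\geq1$. We write $V_{\latt_{2n}}$ for the VOA of the lattice $\latt_{2n}=\sqrt{2n}\,\Z$ and $M(1)$ for the Heisenberg VOA. A superscript $+$ denotes the fixed points of the standard involution.

\begin{theo}\label{theo:two}
A simple CFT type preunitary VOA extension of $L(1,0)$ that satisfies the spectrum condition is isomorphic to $L(1,0)$, to $M(1)$, to $M(1)^+$, or to one of
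\begin{equation}\label{eq:list}
V_{\latt_2}^{\rA_4},\quad V_{\latt_2}^{\rS_4},\quad V_{\latt_2}^{\rA_5},\quad V_{\latt_{2n}},\quad V_{\latt_{2n}}^+\qquad(n\in\Z_{>0}).
\end{equation}
\end{theo}

In \cite{CGG} this is proved assuming that $V_{\latt_2}^{\rA_5}$ is strongly rational. A proof of that assumption is the subject of the preprint \cite{XuA}. We need neither the assumption nor its proof.

\begin{theo}\label{theo:three}
A strongly rational preunitary VOA extension of $L(1,0)$ is isomorphic to a VOA in \eqref{eq:list}. If $V_{\latt_2}^{\rA_5}$ is strongly rational, then conversely every VOA in \eqref{eq:list} is such an extension.
\end{theo}

We now describe the proofs and what they replace.

In \cite{CGG}, Theorem \ref{theo:one} is proved by embedding the algebra $A$ in $\cO(G)$, exhausting it by finitely generated subalgebras, comparing the closed orbits in their spectra, and applying Matsushima's criterion. We keep only the embedding. Simplicity makes the form $\int ab$ non-degenerate on $A$, so there is an orthogonal projection $\cO(G)\to A$. This projection shows both that $A=\cO(G)^H$ and that $H$ is reductive.

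To pass from $G$-algebras to VOAs, \cite{CGG} uses vertex tensor categories for $L(1,0)$ and $M(1)^+$, their direct limit completions, and the correspondence between extensions and algebra objects. We use Proposition \ref{prop:extension} instead. If the fusion rules of $V^G$ are bounded by those of $G$, then an extension has the form $(V\otimes A)^G$ for some product on $A$, and locality says that $a(bc)=b(ac)$.

As in \cite{Xu05,CGG}, we then consider the subalgebra $W=\bigoplus_jU[j^2]\cong V_{\latt_2}^H$. At this point \cite{CGG} treats three cases by three methods: Heisenberg modules, a simple current extension built by induction of $M(1)^+$-modules, and twisted modules for rational orbifolds. Our main observation is the inequality
\[
\alpha_{j^2}\leq\alpha_h^2\qquad\text{for all $j$, if $h$ is not a square and $\alpha_h\neq0$.}
\]
If $U\neq W$, it excludes all finite groups $H$ at once, $\rA_5$ included. A second application of Proposition \ref{prop:extension} covers the two groups that remain. Apart from the structure of the lattice VOAs, the results quoted in the proof of Theorem \ref{theo:two} are the fusion rules of \cite{Mil02,DJ10,Abe00} and the Zhu algebra of $M(1)^+$ from \cite{DN99}. The proof in \cite{CGG} relies on these four papers too.

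Theorem \ref{theo:three} follows once the spectrum condition is checked. For this, \cite[Section 5.5]{CGG} applies the Serre--Stark theorem \cite{SS77} to the product of the character of $U$ and the eta function. We replace that theorem by a few lines on the heat equation. The Serre--Stark theorem concerns forms that are holomorphic at the cusps, and this is not evident without a hypothesis on the effective central charge. We therefore also treat poles at the cusps. This is the one place where our argument is longer than that of \cite{CGG}.

Several related results and borrowed ideas should be mentioned. Coulembier and Sherman \cite[Theorem B]{CS} extend Theorem \ref{theo:one} to affine group schemes, and they attribute the case of algebraic groups in characteristic zero to Magid \cite{Mag87}. Recovering a subalgebra of a Hopf algebra from the associated quotient is the theme of Takeuchi's correspondence \cite{Tak79}, where expectations are a known tool, see e.g.\ \cite{Chi18}. The functor $A\mapsto(V\otimes A)^G$, its effect on intertwining operators, and our hypothesis on fusion rules appear in McRae's work \cite[Section 3.2 and Theorem 4.1]{McR20}, where they serve to construct a vertex tensor category. Gannon and Rayhaun \cite{GR} classify the strongly rational $c=1$ VOAs whose non-vacuum irreducible modules have positive conformal weight. S.~Xu \cite{XuB} classifies those with effective central charge $1$, using tensor categories attached to the same two groups that appear below. These two papers do not assume preunitarity, and they do not cover the non-rational setting of Theorem \ref{theo:two}.

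Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:algebras} proves Theorem \ref{theo:one}, and Section \ref{sec:extensions} transfers it to VOAs. Theorems \ref{theo:two} and \ref{theo:three} are proved in Section \ref{sec:classification}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reductive groups}

A complex affine algebraic group $G$ acts on $\cO(G)$ by left translations, $(g\cdot f)(x)=f(g^{-1}x)$. For a closed subgroup $H$, we write $\cO(G)^H$ for the functions invariant under \emph{right} translation by $H$. We use two textbook facts, see e.g.\ \cite{Pro07,TY05}.
\begin{itemize}
\item[(G1)] $G$ is reductive if and only if its rational modules are completely reducible, if and only if $\cO(G)$ has a left-invariant linear functional $\int$ with $\int1=1$. In this case $G$ has countably many irreducible modules, and the isotypic components of $\cO(G)$ are finite-dimensional.
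\item[(G2)] If $H\subseteq G$ is closed and reductive, then $G/H$ is an affine variety and $\cO(G/H)=\cO(G)^H$.
\end{itemize}

\subsection{VOAs and intertwining operators}

Our reference for VOAs is \cite{LL04}. The vacuum is $\Omega$, and $Y(a,z)=\sum_na_{(n)}z^{-n-1}$. A \emph{VOA extension} has the same conformal vector as the VOA it extends. A VOA $V$ is of \emph{CFT type} if $V_0=\C\Omega$ and $V_n=0$ for $n<0$. It is \emph{strongly rational} if it is also simple, self-contragredient, rational and $C_2$-cofinite. The submodule generated by a vector $v$ of a $V$-module is spanned by the vectors $a_{(n)}v$, see \cite[Proposition 4.5.6]{LL04}.

We write $I(M,N;K)$ for the dimension of the space of intertwining operators of type $\binom{K}{M\,N}$. If an extension of $V$ is a direct sum of $V$-modules, then the components of its vertex operator are intertwining operators among the summands.

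The following lemma is due to Dong and Mason \cite{DM97}. We include the short proof.

\begin{lem}\label{lem:injective}
If $V$ is a simple VOA, then the linear maps
\[
Y^{(2)}(u\otimes v)=Y(u,z)v,\qquad Y^{(3)}(u\otimes v\otimes w)=Y(u,z_1)Y(v,z_2)w
\]
are injective on $V^{\otimes2}$ and $V^{\otimes3}$ respectively.
\end{lem}

\begin{proof}
Suppose that $\sum_iY(u_i,z)v_i=0$ with the $v_i$ linearly independent. For $a\in V$ and $N$ large, locality gives $(z-x)^N\sum_iY(u_i,z)Y(a,x)v_i=0$. The factor $(z-x)^N$ can be cancelled in $V((z))((x))$. Hence $\sum_iY(u_i,z)Sv_i=0$ for every $S$ in the algebra generated by the modes. For this algebra $V$ is an irreducible module of countable dimension. By Schur's lemma and the density theorem, we can choose $S$ sending any given $v_k$ to $\Omega$ and the other $v_i$ to $0$. Then $Y(u_k,z)\Omega=0$, so $u_k=0$. The claim for $Y^{(3)}$ follows by applying the claim for $Y^{(2)}$ twice.
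\end{proof}

\subsection{\texorpdfstring{The $c=1$ models}{The c=1 models}}

Put $T=\C^*$ and $D=T\rtimes\Z_2$, where $\Z_2$ acts by inversion. Let $M(1,\lambda)$ be the Fock module of charge $\lambda$ and lowest weight $\lambda^2/2$. The group $D$ acts on the preunitary VOA
\[
V_{\latt_{2n}}=\bigoplus_{k\in\Z}M(1,k\sqrt{2n}).
\]
Here $T$ acts with weight $k$ on the $k$-th summand, and $\Z_2$ acts by the standard involution, whose eigenspaces in $M(1)=M(1,0)$ are $M(1)^\pm$. Up to conjugacy, the closed subgroups of $D$ are $\Z_k$, $\Z_k\rtimes\Z_2$, $T$ and $D$. Their fixed-point subalgebras are, respectively,
\begin{equation}\label{eq:Dfixed}
V_{\latt_{2nk^2}},\qquad V_{\latt_{2nk^2}}^+,\qquad M(1),\qquad M(1)^+.
\end{equation}
For $n=1$ the action extends to $\PSL$, in which $D$ is the normalizer of a maximal torus. If $E_j$ is the irreducible $\PSL$-module of dimension $2j+1$, then
\begin{equation}\label{eq:L2}
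V_{\latt_2}\cong\bigoplus_{j\geq0}L(1,j^2)\otimes E_j.
\end{equation}
See \cite{DG98} for these facts. A proper reductive closed subgroup of $\PSL$ is conjugate to $\rA_4$, $\rS_4$, $\rA_5$ or a subgroup of $D$.

We quote the following results on modules.
\begin{itemize}
\item[(V1)] \cite{Mil02}, \cite[Theorem 4.7]{DJ10}. Let $j,k,p,h\in\Z_{\geq0}$, with $h$ not a square. Then $I(L(1,j^2),L(1,k^2);L(1,p))$ is at most $1$, and it vanishes unless $p=\ell^2$ for an integer $\ell$ with $|j-k|\leq\ell\leq j+k$. Moreover, $I(L(1,j^2),L(1,h);L(1,p))\leq\delta_{p,h}$.

\item[(V2)] \cite{Abe00}. The fusion rules among the irreducible $M(1)^+$-modules $M(1)^\pm$ and $M(1,\lambda)$, $\lambda>0$, are at most $1$. They vanish unless the three modules are, in some order, of one of the forms
\begin{gather*}
\bigl(M(1)^+,N,N\bigr),\qquad \bigl(M(1)^-,M(1,\lambda),M(1,\lambda)\bigr),\\
\bigl(M(1,\lambda),M(1,\mu),M(1,\lambda+\mu)\bigr).
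\end{gather*}

\item[(V3)] \cite[Theorems 4.4 and 4.5]{DN99}. The Zhu algebra of $M(1)^+$ is generated by the class $x$ of the conformal vector and one further element $y$, and
\[
(x-1)(x-\tfrac1{16})(x-\tfrac9{16})(y+x-4x^2)=0.
\]
For an integer $h\geq2$, the only irreducible $M(1)^+$-module of lowest weight $h$ is $M(1,\sqrt{2h})$.
\end{itemize}

\section{\texorpdfstring{Classification of simple $G$-algebras}{Classification of simple G-algebras}}\label{sec:algebras}

\begin{proof}[Proof of Theorem \ref{theo:one}]
Let $A$ be a simple $G$-algebra of at most countable dimension. Put $R=\cO(G)$ and let $e$ be the unit of $G$. The quotient of $A$ by a maximal ideal is a field of at most countable dimension over $\C$, hence it is $\C$. This gives a character $\chi:A\to\C$. The equivariant homomorphism $A\to R$ sending $a$ to the function $g\mapsto\chi(g^{-1}\cdot a)$ is injective by simplicity. So we may assume that $A\subseteq R$.

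\emph{The projection.} Let $A^\perp$ be the orthogonal of $A$ in $R$ for the invariant bilinear form $\int ff'$. It is stable under $G$ and under multiplication by $A$. Thus $A\cap A^\perp$ is a $G$-stable ideal of $A$. It does not contain $1$, so it is zero. Grouping each isotypic component with the one of dual type, we write $R$ as an orthogonal sum of finite-dimensional spaces, and $A$ is the sum of its intersections with them. Hence $R=A\oplus A^\perp$. The projection $P:R\to A$ is $G$-equivariant and $A$-linear.

\emph{The subgroup.} Let $J$ be the ideal of $R$ generated by the functions $a-a(e)$, $a\in A$, and let $H$ be its zero set. Since $A$ is stable under left translations, $h\in H$ if and only if $a(gh)=a(g)$ for all $a\in A$ and $g\in G$. So $H$ is a closed subgroup and $A\subseteq R^H$.

Suppose that a left-invariant vector field $X$ is tangent to $\Spec(R/J)$ at $h\in H$. Then $(Xa)(h)=0$ for all $a\in A$. By left translation, $Xa=0$ for all $a\in A$, so $\exp(tX)\in H$ for all $t$. Hence the tangent spaces of $\Spec(R/J)$ have dimension at most $\dim H$. This scheme is therefore smooth, and so reduced. In other words, $R/J=\cO(H)$.

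\emph{Conclusion.} Since $P$ is $A$-linear, the functional $\mu(f)=(Pf)(e)$ vanishes on $J$. So it is a functional on $\cO(H)$. We have $\mu(1)=1$, and $\mu(h\cdot f)=(Pf)(h^{-1})=\mu(f)$ for $h\in H$. By (G1), $H$ is reductive. A function $f\in R^H$ is constant on $H$, so $(Pf)(e)=f(e)$. Applying this to all left translates of $f$ gives $Pf=f$. Hence $A=R^H=\cO(G/H)$.

Conversely, let $H$ be reductive. By (G2), a proper $G$-stable ideal of $\cO(G/H)$ has a non-empty $G$-stable zero set. This set is all of $G/H$, so the ideal is zero. Thus $\cO(G/H)$ is simple, and its dimension is at most countable because it lies in $R$. Finally, two such algebras are isomorphic if and only if the $G$-varieties $G/H$ are, that is, if and only if the subgroups are conjugate.
\end{proof}

\section{VOA extensions of fixed-point subalgebras}\label{sec:extensions}

Let a reductive group $G$ act rationally by automorphisms on a simple VOA $V$. For a rational $G$-module $A$, consider the $V^G$-module
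\[
\Phi(A)=(V\otimes A)^G.
\]

\begin{prop}\label{prop:extension}
Suppose that, for all irreducible rational $G$-modules $E,F,K$,
\begin{equation}\label{eq:hyp}
\Phi(E)\neq0,\qquad I\bigl(\Phi(E),\Phi(F);\Phi(K)\bigr)\leq\dim\Hom_G(E\otimes F,K).
\end{equation}
Let $U=V^G\oplus M$ be a simple VOA extension of $V^G$, where the $V^G$-module $M$ is isomorphic to a direct sum of modules $\Phi(E)$. Then $U\cong V^H$ for a reductive closed subgroup $H$ of $G$.
\end{prop}

\begin{proof}
We begin with a cancellation rule. For irreducible $E$, the vectors $(\varphi\otimes1)x$ with $\varphi\in V^*$ and $x\in\Phi(E)$ span a non-zero $G$-submodule, so they span $E$. The same then holds for every rational $G$-module. Together with Lemma \ref{lem:injective}, this gives the following for $k=2,3$, rational $G$-modules $A_i$, and any linear map $t$ on $A_1\otimes\dots\otimes A_k$:
\begin{equation}\label{eq:cancel}
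Y^{(k)}\otimes t\ \text{ vanishes on }\ \Phi(A_1)\otimes\dots\otimes\Phi(A_k)\quad\Longrightarrow\quad t=0.
\end{equation}

For $m\in\Hom_G(E\otimes F,K)$, the map $Y\otimes m$ restricts to an intertwining operator of type $\binom{\Phi(K)}{\Phi(E)\,\Phi(F)}$. By \eqref{eq:cancel} this operator determines $m$. By \eqref{eq:hyp}, every intertwining operator of this type is therefore obtained in this way.

Identify $U$ with $\Phi(A)$, where $A$ is a direct sum of irreducible $G$-modules and the summand $V^G$ corresponds to a trivial summand $\C1$. The weight spaces of $U$ are finite-dimensional, so each irreducible module occurs finitely often in $A$. In particular $A$ has at most countable dimension. Apply the previous paragraph to the components of the vertex operator $Y_U$ of $U$. For given summands $E$ and $F$, only finitely many summands $K$ contribute. We obtain a $G$-equivariant bilinear product on $A$ such that $Y_U$ is the restriction to $\Phi(A)$ of
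\begin{equation}\label{eq:product}
(u\otimes a,\ v\otimes b)\longmapsto Y(u,z)v\otimes ab.
\end{equation}

The vacuum and creation axioms of $U$ give $1a=a=a1$. Put $t(a\otimes b\otimes c)=a(bc)-b(ac)$. For $x,y,w\in U$ and $N$ large, locality in $U$ and in $V$ gives
\[
0=(z_1-z_2)^N[Y_U(x,z_1),Y_U(y,z_2)]w=(z_1-z_2)^N(Y^{(3)}\otimes t)(x\otimes y\otimes w).
\]
We cancel $(z_1-z_2)^N$ in $V((z_1))((z_2))\otimes A$ and get $t=0$ from \eqref{eq:cancel}. Taking $c=1$ shows that $A$ is commutative. Then $a(bc)=a(cb)=c(ab)=(ab)c$, so $A$ is a $G$-algebra.

If $J$ were a non-zero proper $G$-stable ideal of $A$, then $\Phi(J)$ would be a non-zero proper ideal of $U$. So $A$ is simple, and $A\cong\cO(G/H)$ by Theorem \ref{theo:one}. Now $\Phi(\cO(G/H))$ is the space of equivariant regular maps $G/H\to V$. Evaluation at $eH$ is a bijection from this space onto $V^H$. It is the identity on $V^G$, and it respects vertex operators by \eqref{eq:product}.
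\end{proof}

\section{\texorpdfstring{Classification results for $c=1$}{Classification results for c=1}}\label{sec:classification}

Throughout this section, $U$ is a simple CFT type preunitary VOA extension of $L(1,0)$, decomposed as in \eqref{eq:preunitary}. We put
\[
W=\bigoplus_{j\geq0}U[j^2],\qquad \Sigma=\{h\in\Z_{>0}\mid h\text{ is not a square and }\alpha_h\neq0\}.
\]

\subsection{The discrete series subalgebra}

\begin{prop}\label{prop:discrete}
$W$ is a vertex subalgebra of $U$, and $U[h]$ is a $W$-module for each $h\in\Sigma$. Moreover, $W\cong V_{\latt_2}^H$ for a reductive closed subgroup $H$ of $\PSL$. If $\Sigma\neq\emptyset$, then $H$ is infinite.
\end{prop}

\begin{proof}
The first sentence follows from (V1). Let $0\neq a\in W$. Since $U$ is simple, it is spanned by the vectors $u_{(n)}a$ with $u\in U$. If $u\in U[h]$ with $h\in\Sigma$, then $u_{(n)}a\in U[h]$ by skew-symmetry. So $W$ is spanned by the vectors $u_{(n)}a$ with $u\in W$, and $W$ is simple.

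Take $V=V_{\latt_2}$ and $G=\PSL$. By \eqref{eq:L2} we have $\Phi(E_j)\cong L(1,j^2)$, so \eqref{eq:hyp} follows from (V1) and the Clebsch--Gordan rule. Proposition \ref{prop:extension} gives $W\cong V_{\latt_2}^H$. In particular $\alpha_{j^2}=\dim E_j^H$.

Now let $h\in\Sigma$. Each $L(1,0)$-module map $\phi:L(1,j^2)\to W$ gives an intertwining operator $Y(\phi(\cdot),z)|_{U[h]}$ of type $\binom{U[h]}{L(1,j^2)\ U[h]}$. By Lemma \ref{lem:injective}, this operator is non-zero if $\phi\neq0$. Hence (V1) gives
\begin{equation}\label{eq:bound}
\dim E_j^H=\alpha_{j^2}\leq I\bigl(L(1,j^2),U[h];U[h]\bigr)\leq\alpha_h^2\qquad\text{for all }j.
\end{equation}
A non-trivial element of finite order in $\PSL$ is conjugate to a rotation by an angle $\theta\in(0,2\pi)$. Its trace on $E_j$ is $\sin((2j+1)\theta/2)/\sin(\theta/2)$, which is bounded in $j$. If $H$ were finite, averaging over $H$ would give $\dim E_j^H=(2j+1)/|H|+O(1)$, contrary to \eqref{eq:bound}.
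\end{proof}

\subsection{Extensions satisfying the spectrum condition}

\begin{proof}[Proof of Theorem \ref{theo:two}]
If $\Sigma=\emptyset$, then $U\cong V_{\latt_2}^H$, which is one of the VOAs in the statement. So let $\Sigma\neq\emptyset$. Then $H$ is infinite, and $H\neq\PSL$ by the spectrum condition. Hence $H$ is conjugate to $D$ or $T$, and we may identify $W$ with $M(1)^+$ or with $M(1)=M(1)^+\oplus M(1)^-$.

\emph{Decomposition under $M(1)^+$} (cf.\ \cite[Section 5]{DJ15}). Let $h\in\Sigma$, so that $h\geq2$. The Zhu algebra of $M(1)^+$ acts on the lowest weight space of $U[h]$, with $x$ acting as $h$. By (V3), $y$ acts as $4h^2-h$, so the whole algebra acts by scalars. A non-zero lowest weight vector therefore generates an $M(1)^+$-submodule with one-dimensional lowest weight space. Being a Virasoro submodule of $U[h]$, this submodule is a single copy of $L(1,h)$. So it is irreducible, and it is $M(1,\sqrt{2h})$ by (V3). Choosing a basis of each lowest weight space, we get
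\begin{equation}\label{eq:decomp}
U\cong W\oplus\bigoplus_{h\in\Sigma}M(1,\sqrt{2h})^{\oplus\alpha_h}\qquad\text{as $M(1)^+$-modules.}
\end{equation}

\emph{The lattice.} Let $h\neq h'$ be in $\Sigma$. By Lemma \ref{lem:injective}, the product of $U[h]$ and $U[h']$ is non-zero. By (V2), one of the modules $M(1,|\sqrt{2h}\pm\sqrt{2h'}|)$ then occurs in $U$. Its lowest weight $h+h'\pm2\sqrt{hh'}$ is an integer, so $hh'$ is a square. Thus all elements of $\Sigma$ have the same square-free part $d$, and all the charges $\sqrt{2h}$ in \eqref{eq:decomp} lie in $\latt_{2d}$.

\emph{Conclusion.} Take $V=V_{\latt_{2d}}$ and $G=D$. The irreducible $D$-modules are the trivial module $\C$, the sign module $\operatorname{sgn}$, and the two-dimensional modules $F_k$ with $T$-weights $\pm k$, $k\geq1$. They are self-dual, and $\Phi$ sends them to $M(1)^+$, $M(1)^-$ and $M(1,k\sqrt{2d})$ respectively. Each of
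\[
\C\otimes F\otimes F\quad(F\text{ irreducible}),\qquad \operatorname{sgn}\otimes F_k\otimes F_k,\qquad F_k\otimes F_l\otimes F_{k+l}
\]
contains a non-zero invariant vector. So (V2) gives \eqref{eq:hyp}. By \eqref{eq:decomp} and Proposition \ref{prop:extension}, $U$ is isomorphic to the fixed-point subalgebra of $V_{\latt_{2d}}$ under a closed subgroup of $D$. These subalgebras are listed in \eqref{eq:Dfixed}.
\end{proof}

\subsection{Strongly rational extensions}

Suppose now that $U$ is also strongly rational. Put $q=e^{2\pi i\tau}$, let $\eta$ be the Dedekind eta function, and let $\chi_M(\tau)=\operatorname{tr}_Mq^{L_0-1/24}$. There are finitely many irreducible $U$-modules $M$, and their lowest weights are rational. Their characters converge on the upper half-plane and span a space stable under $\SL$, see \cite{Zhu96,DLM00}. A subgroup of finite index acts trivially on this space \cite[Theorem I]{DLN15}. Below, $C$ denotes a positive constant that may change from line to line.

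\begin{lem}\label{lem:growth}
For each irreducible $U$-module $M$, we have $\chi_M(iy)\leq C\chi_U(iy)$ for $0<y\leq1$.
\end{lem}

\begin{proof}
We use Li's decreasing filtration $\mathcal{E}_n$, see \cite[Lemma 2.9 and Proposition 2.13]{Li05}. One has $\mathcal{E}_n(M)=M$ for $n\leq0$. For $n\geq1$, the space $\mathcal{E}_n(M)$ is spanned by the vectors $a_{(-1-k)}w$ with $a\in U$, $k\geq1$ and $w\in\mathcal{E}_{n-k}(M)$. The modes $a_{(-1)}$ make $\operatorname{gr}M$ a module over the commutative algebra $\operatorname{gr}U$. Since $a_{(-1-k)}=(a_{(-1-k)}\Omega)_{(-1)}$, this module is generated by $M/\mathcal{E}_1(M)=M/C_2(M)$. The latter space is finite-dimensional because $U$ is $C_2$-cofinite \cite{Buh02,ABD04}. Let $w_1,\dots,w_r$ be the weights of a homogeneous basis of it. The filtration is finite on each weight space, so $\dim M_n\leq\sum_i\dim U_{n-w_i}$ for all $n$.
\end{proof}

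The next proof uses two classical devices: a Poisson-type summation formula forces almost periodicity, and a pole gives Hardy--Ramanujan asymptotics \cite{HR18}.

\begin{prop}\label{prop:spectrum}
$\alpha_{j^2}\neq0$ for some $j\geq1$.
\end{prop}

\begin{proof}
Suppose not. The character of $L(1,0)$ is $(1-q)/\eta$, and that of $L(1,h)$ is $q^h/\eta$ for $h\in\Sigma$. Hence
\[
f:=\eta\chi_U=\sum_{n\geq0}a_nq^n=1-q+\sum_{h\in\Sigma}\alpha_hq^h.
\]
Let $-\delta\leq0$ be the least lowest weight of an irreducible $U$-module. Then
\[
g(\tau):=\eta(\tau)\chi_U(-1/\tau)=\sum_{r\geq-\delta}b_rq^r,\qquad f(\tau)=(-i\tau)^{-1/2}g(-1/\tau),
\]
where $r$ runs over rational numbers with bounded denominator.

\emph{Case $\delta=0$.} For $\operatorname{Re}s>0$ and $t\in\C$, put
\begin{align*}
u(s,t)&=\frac1{2\sqrt s}\sum_{n\geq0}a_n\Bigl(e^{-2\pi(t-\sqrt n)^2/s}+e^{-2\pi(t+\sqrt n)^2/s}\Bigr),\\
v(s,t)&=\sum_{r\geq0}b_re^{-2\pi rs}\cos(4\pi\sqrt r\,t).
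\end{align*}
Both series converge locally uniformly, are even in $t$, and solve the heat equation $8\pi\partial_s=\partial_t^2$. Also $u(s,0)=s^{-1/2}f(i/s)=g(is)=v(s,0)$. So all their $t$-derivatives agree at $t=0$, and $u=v$.

As $s\to0^+$ we have $2\sqrt s\,u(s,1)\to a_1=-1$. Fix $s>0$ with $u(s,1)<0$. Since $a_n\geq0$ for $n\neq1$, we have $\liminf_{t\to+\infty}u(s,t)\geq0$. But $v(s,\cdot)$ is a uniform limit of trigonometric polynomials on $\R$. It is therefore almost periodic, and returns arbitrarily close to $v(s,1)<0$ at arbitrarily large $t$. This is a contradiction.

\emph{Case $\delta>0$.} Let $M$ be irreducible of lowest weight $-\delta$. Then $\chi_M(is)$ is a fixed linear combination of characters evaluated at $i/s$. Lemma \ref{lem:growth} gives $\eta(is)\chi_M(is)\leq Cg(is)$ for $s\geq1$. Letting $s\to\infty$ shows that $b:=b_{-\delta}\neq0$.

Let $\tau=x+iy$ with $|x|\leq\frac12$ and $0<y\leq\frac12$. Choose $\gamma\in\SL$ taking $\tau$ to the standard fundamental domain, and put $y'=\operatorname{Im}\gamma\tau$. Distinguishing whether the lower left entry of $\gamma$ is $\pm1$ or not, we get
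\[
y'\leq\max\Bigl\{\frac{y}{x^2+y^2},\ \frac1{4y}\Bigr\}\leq\frac1y.
\]
The function $y^{1/4}|\eta|$ is $\SL$-invariant, and the orbit of $\chi_U$ consists of finitely many linear combinations of characters. Hence
\begin{equation}\label{eq:global}
|f(\tau)|\leq C(y'/y)^{1/4}e^{2\pi\delta y'}\leq Cy^{-1/2}e^{2\pi\delta y'}.
\end{equation}
For $n$ large take $y=\sqrt{\delta/n}$. Then
\[
a_n=y^{-1/2}e^{4\pi\delta/y}\int_{-1/2}^{1/2}\psi_n(x)\,dx,\qquad \psi_n(x):=y^{1/2}e^{-2\pi\delta/y}f(x+iy)e^{-2\pi inx}.
\]
For $|x|\geq y$ we have $y'\leq1/(2y)$, so \eqref{eq:global} gives $|\psi_n|\leq Ce^{-\pi\delta/y}=o(y^{3/2})$. For $|x|\leq y$ write $x=y^{3/2}\xi$. Then $y'\leq y/(x^2+y^2)\leq1/y-\xi^2/2$, so $|\psi_n|\leq Ce^{-\pi\delta\xi^2}$. For fixed $\xi$ and $n\to\infty$, we have $\operatorname{Im}(-1/\tau)\to\infty$ and
\[
f(\tau)=y^{-1/2}(b+o(1))e^{2\pi i\delta/\tau},\qquad \frac i\tau=\frac1y+\frac{ix}{y^2}-\xi^2+o(1).
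\]
Since $\delta/y^2=n$, it follows that $\psi_n(y^{3/2}\xi)\to be^{-2\pi\delta\xi^2}$. By dominated convergence,
\[
y^{-3/2}\int_{-1/2}^{1/2}\psi_n(x)\,dx\longrightarrow\frac b{\sqrt{2\delta}}\neq0.
\]
So $a_n\neq0$ for all large $n$. This contradicts $a_{j^2}=0$ for $j\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:three}]
By Proposition \ref{prop:spectrum}, Theorem \ref{theo:two} applies to $U$. The VOAs $L(1,0)$, $M(1)$ and $M(1)^+$ have infinitely many irreducible modules, so they are not strongly rational. Hence $U$ is isomorphic to a VOA in \eqref{eq:list}.

The converse consists of known results, as in \cite{CGG}. The VOAs in \eqref{eq:list} are Virasoro submodules of the $V_{\latt_{2n}}$, so they are preunitary. Lattice VOAs are strongly rational \cite{DLM97}, and so are their fixed-point subalgebras under finite solvable groups \cite{CM}. This covers every VOA in \eqref{eq:list} except $V_{\latt_2}^{\rA_5}$, for which strong rationality is the hypothesis.
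\end{proof}

\begin{rem}
Without rationality, our argument says nothing about an extension $U\neq L(1,0)$ with $W=L(1,0)$. In particular, we do not remove the spectrum condition from Theorem \ref{theo:two}, cf.\ \cite[Conjecture 3.4]{GR}.
\end{rem}

\end{document}
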